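\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\sr}{\mathrm{SVRPP}}
\newcommand{\ceq}{\mathrm{ceq}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ircont}{\mathrm{ircont}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\begin{center}
{\Large\bf Hybrid Grothendieck polynomials\\[3pt] and longest increasing subsequences}
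\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo, Kang and Liu proved that the hybrid Grothendieck polynomial $G_\lm(\bx;\bt;\bw)$ is symmetric in $\bx$, and expanded it into Schur functions by a lattice word rule. We give a short, self-contained proof of both theorems, for all skew shapes and with all parameters. We show that the reading words of set-valued reverse plane partitions are characterized by the lengths of longest weakly increasing subsequences in certain factors. The pairing rule on words preserves these lengths, and the classical cancellation of alternants then finishes the proof. We also extend their formula for the omega image to general $\bt$ and $\bw$.
\end{abstract}

\section{Introduction}

Stable Grothendieck polynomials and their duals play the role of Schur functions in the K-theory and K-homology of Grassmannians. The former enumerate set-valued tableaux (Buch \cite{Buch}), and the latter enumerate reverse plane partitions (Lam and Pylyavskyy \cite{LP}). Guo, Kang and Liu \cite{GKL} placed both in one family. The purpose of this paper is to simplify the proof of their main theorem, which says that the members of this family are symmetric and have an explicit positive Schur expansion.

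We draw skew shapes in English notation, and $(i,j)$ is the box in row $i$ and column $j$.

\begin{definition}[\cite{GKL}]
A \emph{set-valued reverse plane partition} (SVRPP) $T$ of shape $\lm$ assigns a nonempty finite set of positive integers to each box of $\lm$, so that $\max A\le \min B$ whenever $B$ is the set immediately to the right of or immediately below $A$.
\end{definition}

Let $\sr(\lm)$ be the set of these fillings, and let $\sr^n(\lm)$ consist of those with entries in $[n]=\{1,\ldots,n\}$. The least entry of a box is its \emph{pivot}. A pivot is \emph{ignored} if it equals the greatest entry of the box immediately above. There are three statistics:
\begin{itemize}
\item $\ircont(T)_k$ is the number of columns in which $k$ occurs;
\item $\ceq(T)_i$ is the number of ignored pivots in row $i+1$;
\item $\ex(T)_i$ is the number of non-pivot entries in row $i$.
\end{itemize}
The \emph{hybrid Grothendieck polynomial} is
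\[
G_\lm(\bx;\bt;\bw)=\sum_{T\in\sr(\lm)}\bx^{\ircont(T)}\,\bt^{\ceq(T)}\,\bw^{\ex(T)}.
\]

Let $u_i(T)$ list the non-pivot entries of row $i$ in decreasing order, and let $v_i(T)$ list the pivots of row $i$ that are not ignored, from left to right. If $\lambda$ has $\ell$ rows, the \emph{reading word} of $T$ is
\[
\rd(T)=u_\ell(T)\,v_\ell(T)\cdots u_1(T)\,v_1(T).
\]
See Figure \ref{fig:ex}. A word is a \emph{reverse lattice word} if, for every $k$, each of its suffixes has at least as many letters $k$ as letters $k+1$.

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=2em}
\begin{ytableau}
\none & 1 & 12 & 24\\
1 & 123 & 3
\end{ytableau}
\caption{A SVRPP $T$ of shape $(4,3)/(1)$ with $\ircont(T)=(3,3,2,1)$, $\ceq(T)=(1,0)$, $\ex(T)=(2,2)$ and $\rd(T)=32\;13\;42\;112$.}
\label{fig:ex}
\end{figure}

These are the two statements that we reprove.

\begin{theorem}[{\cite[Theorem 1.2]{GKL}}]\label{thm:sym}
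The series $G_\lm(\bx;\bt;\bw)$ is symmetric in $\bx$ for every skew shape $\lm$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{GKL}}]\label{thm:schur}
For every skew shape $\lm$ and $\bx_n=(x_1,\ldots,x_n)$,
\[
G_\lm(\bx_n;\bt;\bw)=\sum_{\gamma,\theta}\bt^\gamma\bw^\theta\sum_\nu H_{\lm,n}^{\nu,\gamma,\theta}\,s_\nu(\bx_n),
\]
where $H_{\lm,n}^{\nu,\gamma,\theta}$ is the number of $T\in\sr^n(\lm)$ such that $\ircont(T)=\nu$, $\ceq(T)=\gamma$, $\ex(T)=\theta$, and $\rd(T)$ is a reverse lattice word.
\end{theorem}

Several earlier results are special cases.
\begin{itemize}
\item $\bt=\mathbf 0$ gives, up to signs, the refined stable Grothendieck polynomials of Chan and Pflueger \cite{CP}. For a crystal approach to set-valued tableaux, see Monical, Pechenik and Scrimshaw \cite{MPS}.
\item $\bw=\mathbf 0$ gives the refined dual stable Grothendieck polynomials of Galashin, Grinberg and Liu \cite{GGL}, which Galashin \cite{Gal} expanded into Schur functions.
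\item $\bt=\bw=\mathbf 0$ gives the Littlewood--Richardson rule.
\end{itemize}

The proof in \cite{GKL} operates on the fillings, following \cite{GGL,Gal}. It alters columns, repairs the rows by a descent-resolution algorithm, and shows that this algorithm terminates and is confluent. It then builds crystal operators from the algorithm, matches them with the crystal operators on words, and appeals to the structure of the word crystal. Later, the same authors \cite{GKL2} used RSK and jeu de taquin to obtain a different formula for the Schur coefficients of straight shapes. Kundu \cite{Kundu} treated flagged fillings, taking the crystal of \cite{GKL} as input.

We instead determine which words are reading words, and from then on work only with words. Let $|y|$ be the length of a word $y$, and let $\lis(y)$ be the greatest length of a weakly increasing subsequence of $y$. Fix $n$, write $\infty$ for the extra letter $n+1$, and put $\lambda_0=\lambda_1$.

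\begin{theorem}\label{thm:words}
Let $u_1,v_1,\ldots,u_\ell,v_\ell$ be words in the alphabet $[n]$. Starting from the empty word $m_0$, define
\[
p_i=v_i\,\infty^{\lambda_{i-1}-\lambda_i}\,m_{i-1},\qquad m_i=u_i\,p_i\qquad(1\le i\le \ell).
\]
There is a $T\in\sr^n(\lm)$ with $u_i(T)=u_i$ and $v_i(T)=v_i$ for all $i$ if and only if
\begin{equation}\label{eq:cond}
\lis(u_i)\le 1,\qquad \lis(v_i)=|v_i|,\qquad \lis(p_i)=\lis(m_i)=\lambda_1-\mu_i
\end{equation}
for all $i$. In that case $T$ is unique.
\end{theorem}

The first two conditions say that $u_i$ is strictly decreasing and $v_i$ is weakly increasing. They are written this way to show that \eqref{eq:cond} involves only the value of $\lis$ on factors (consecutive subwords) of the single word $m_\ell$. The pairing rule does not change these values, and Theorems \ref{thm:sym} and \ref{thm:schur} follow quickly. The only result that we quote in proving them is the bialternant formula for $s_\nu$.

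The closest precedent for Theorem \ref{thm:words} is Yeliussizov's bijection between plane partitions and matrices \cite{Yel1,Yel2}, under which row lengths become last passage times; see also Motegi and Scrimshaw \cite{MS}. Up to conventions, it is the case where $\mu$ and all the $u_i$ are empty. The reading word comes from \cite{GKL}, which builds on Bandlow and Morse \cite{BM}, and the uniqueness of $T$ is \cite[Proposition 3.12]{GKL}. What appears to be new is the criterion \eqref{eq:cond} and its use in place of descent resolution. The other ingredients are classical, and we credit them where they occur.

Section \ref{sec:words} proves Theorem \ref{thm:words}, and Section \ref{sec:main} deduces Theorems \ref{thm:sym} and \ref{thm:schur}. The rest is not needed for these proofs: Section \ref{sec:omega} treats the omega involution, and Section \ref{sec:remarks} comments on the remaining results of \cite{GKL}.

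\section{Proof of Theorem \ref{thm:words}}\label{sec:words}

We sweep down a SVRPP, remembering only the latest entry seen in each column. The reading word, taken from right to left, is the list of changes.

\subsection{An action of words on profiles}

A \emph{profile} is a weakly increasing sequence $R=(R(j))_{j\le\lambda_1}$, indexed by all integers $j\le\lambda_1$, with values in $\{0,1,\ldots,n+1\}$ and with finitely many nonzero entries. We compare profiles entrywise, and $O$ denotes the zero profile.

A letter $c\in[n+1]$ acts on a profile by \emph{overwriting the rightmost entry smaller than $c$ with $c$}. The result is again a profile. A word $y$ acts one letter at a time, from right to left, and we write $y\cdot R$ for the result. This is a mirror image of the first row of Schensted insertion, also known as patience sorting, and part (1) below is essentially Schensted's theorem \cite{Sch}.

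\begin{lemma}\label{lem:action}
Let $R$ be a profile, and consider words in the alphabet $[n+1]$.
\begin{itemize}
\item[(1)] For a word $y$ and a letter $c$, the number of entries $\ge c$ in $y\cdot O$ is the greatest length of a weakly increasing subsequence of $y$ with all letters $\ge c$.
\item[(2)] The map $v\mapsto v\cdot R$ is a bijection from weakly increasing words to profiles $P\ge R$. Its inverse lists, from left to right, the entries $P(j)$ with $P(j)\ne R(j)$.
\item[(3)] If a strictly decreasing word acts on $R$, then each of its letters $c$ is written at the rightmost position $j$ with $R(j)<c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $N(c)$ be either of the two numbers. Both are $0$ for the empty word. When a letter $a$ is put in front of $y$, both are unchanged for $c>a$, and both become $\max\{N(c),N(a)+1\}$ for $c\le a$. For the profile, this holds because $a$ is written at the $(N(a)+1)$-th position from the right. For the subsequences, it holds because one either skips the new letter or starts with it. So the two numbers agree by induction.

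(2) The letters of $v$ act in weakly decreasing order. Once $c$ has been written at position $j$, all entries from $j$ onwards are $\ge c$, so the next letter is written strictly to the left of $j$. Thus the letters of $v$ raise distinct entries of $R$, and they appear in $v\cdot R$ in their original order.

Conversely, given $P\ge R$, turn $R$ into $P$ by correcting the differing entries from right to left. When we reach position $j$, its entry is smaller than $P(j)$, while all entries to its right are already $\ge P(j)$. So this correction is the action of the letter $P(j)$.

(3) The letters act in strictly increasing order. Those acting before $c$ replace entries smaller than $c$ by entries smaller than $c$, so they do not affect where $c$ is written.
\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}

Suppose first that $T\in\sr^n(\lm)$ has the words $u_i$ and $v_i$. Let $P_i$ and $M_i$ be the profiles that list the minima and the maxima of the boxes in row $i$, both extended by $0$ for $j\le\mu_i$ and by $\infty$ for $j>\lambda_i$. Put $M_0=O$.

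Since the columns of $T$ weakly increase, $P_i\ge M_{i-1}$. The entries of $P_i$ that differ from those of $M_{i-1}$ are the pivots of row $i$ that are not ignored, followed by the entries $\infty$ at the positions $\lambda_i<j\le\lambda_{i-1}$. By Lemma \ref{lem:action}(2), $v_i$ is weakly increasing and
\[
P_i=\bigl(v_i\,\infty^{\lambda_{i-1}-\lambda_i}\bigr)\cdot M_{i-1}.
\]
Since row $i$ weakly increases,
\begin{equation}\label{eq:place}
\text{a non-pivot $c$ of row $i$ lies in the rightmost column $j$ with $P_i(j)<c$.}
\end{equation}
In particular the non-pivots of row $i$ are distinct, so $u_i$ is strictly decreasing. By Lemma \ref{lem:action}(3), the action of $u_i$ on $P_i$ writes each non-pivot in its own column, the largest last. Hence $M_i=u_i\cdot P_i$. By induction on $i$,
\begin{equation}\label{eq:PM}
P_i=p_i\cdot O,\qquad M_i=m_i\cdot O.
\end{equation}
Both profiles have $\lambda_1-\mu_i$ nonzero entries, so Lemma \ref{lem:action}(1) with $c=1$ gives the last condition in \eqref{eq:cond}. Moreover, \eqref{eq:PM} and \eqref{eq:place} recover $T$ from the words, which proves uniqueness.

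Conversely, assume \eqref{eq:cond}, and define $P_i$ and $M_i$ by \eqref{eq:PM}, with $M_0=O$. Each of $p_i$ and $m_i$ contains $\lambda_1-\lambda_i$ letters $\infty$. By Lemma \ref{lem:action}(1) with $c=1$ and $c=\infty$, the profiles $P_i$ and $M_i$ equal $0$ exactly for $j\le\mu_i$, and equal $\infty$ exactly for $j>\lambda_i$.

Put $P_i(j)$ into each box $(i,j)$ of $\lm$, and add each letter $c$ of $u_i$ to row $i$ in the column $j$ prescribed by \eqref{eq:place}. This column does meet row $i$ of $\lm$. Indeed, $P_i(j)<c\le n$ gives $j\le\lambda_i$, and Lemma \ref{lem:action}(3) gives $M_i(j)\ge c>0$, so $j>\mu_i$.

We obtain a filling $T$ whose row $i$ is weakly increasing, with pivots $P_i$ and non-pivots $u_i$. Its maxima are given by $M_i$, by Lemma \ref{lem:action}(3). Finally, Lemma \ref{lem:action}(2) shows that $P_i\ge M_{i-1}$, so the columns of $T$ weakly increase. It also shows that the pivots of row $i$ that are not ignored spell $v_i$. \qed

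\medskip
For the filling in Figure \ref{fig:ex}, the profiles $O,P_1,M_1,P_2,M_2$ in columns $1$ to $4$ are
\[
0000\xrightarrow{\ 112\ }0112\xrightarrow{\ 42\ }0124\xrightarrow{\ 13\infty\ }113\infty\xrightarrow{\ 32\ }133\infty .
\]

\section{Proofs of Theorems \ref{thm:sym} and \ref{thm:schur}}\label{sec:main}

\subsection{The pairing rule}

We recall the pairing rule of Lascoux and Sch\"utzenberger \cite{LS}. Fix $k$. In a word $y$, regard each $k+1$ as a left bracket and each $k$ as a right bracket, and pair the brackets as usual. No pair encloses an unpaired bracket, and the unpaired brackets spell $k^a(k+1)^b$ for some $a,b\ge0$. A \emph{$k$-move} replaces them by $k^{a'}(k+1)^{b'}$, for any $a',b'\ge 0$ with $a'+b'=a+b$. It does not change the pairs.

The next lemma is a known consequence of the compatibility of these moves with RSK (see \cite{vL}). We prove it directly.

\begin{lemma}\label{lem:lis}
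A $k$-move preserves the value of $\lis$ on the factor in any given interval of positions.
\end{lemma}

\begin{proof}
Every $k$-move is a succession of steps that turn the last unpaired $k$ into $k+1$, or of inverses of such steps. So let $y=f\,k\,g$ become $f\,(k+1)\,g$, where the displayed letter is the last unpaired $k$ of $y$. Every $k+1$ in $f$ is paired within $f$, and every $k$ in $g$ is paired within $g$. Therefore
\begin{equation}\label{eq:ballot}
\begin{array}{l}
\text{each suffix of $f$ has at least as many letters $k$ as letters $k+1$,}\\
\text{each prefix of $g$ has at least as many letters $k+1$ as letters $k$.}
\end{array}
\end{equation}
Factors that miss the displayed letter do not change. Property \eqref{eq:ballot} persists when $f$ is cut down to a suffix and $g$ to a prefix. So it suffices to deduce from \eqref{eq:ballot} that $\lis(f\,k\,g)=\lis(f\,(k+1)\,g)$. Only subsequences through the displayed letter need attention.

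Take such a weakly increasing subsequence of $f\,k\,g$. Let $g_0$ be the shortest prefix of $g$ containing all the letters $k$ that it takes from $g$. The subsequence takes only letters $\le k$ from $f$, only letters $k$ from $k\,g_0$, and only letters $\ge k+1$ from the rest of $g$. Replace its middle part by all the letters $k+1$ of $(k+1)\,g_0$. This gives a weakly increasing subsequence of $f\,(k+1)\,g$, which is no shorter by \eqref{eq:ballot}.

The other direction is symmetric. Let $f_0$ be the shortest suffix of $f$ containing all the letters $k+1$ taken from $f$, and replace the letters taken from $f_0\,(k+1)$ by all the letters $k$ of $f_0\,k$.
\end{proof}

Now fix $n$, $\gamma$ and $\theta$. Let $\mathcal T$ be the set of $T\in\sr^n(\lm)$ with $\ceq(T)=\gamma$ and $\ex(T)=\theta$, and put $W=\{\rd(T)\colon T\in\mathcal T\}$. For a word $y$, let $\wt(y)_k$ be the number of letters $k$ in $y$.

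\begin{proposition}\label{prop:closed}
The map $\rd\colon\mathcal T\to W$ is a bijection with $\wt(\rd(T))=\ircont(T)$. The set $W$ is closed under $k$-moves for $1\le k<n$.
\end{proposition}

\begin{proof}
The occurrences of a number in one column of $T$ lie in consecutive boxes, and all except the top one are ignored pivots. This gives $\wt(\rd(T))=\ircont(T)$.

Prescribing $\ceq(T)=\gamma$ and $\ex(T)=\theta$ amounts to prescribing the lengths
\[
|u_i(T)|=\theta_i,\qquad |v_i(T)|=\lambda_i-\mu_i-\gamma_{i-1}\qquad(\gamma_0=0).
\]
So for $T\in\mathcal T$ the word $\rd(T)$ determines all the $u_i(T)$ and $v_i(T)$. By Theorem \ref{thm:words}, it determines $T$.

The word $m_\ell$ is $\rd(T)$ with letters $\infty=n+1$ inserted at fixed places. These letters are not brackets when $k<n$, so a $k$-move on $\rd(T)$ is also a $k$-move on $m_\ell$. All the words in \eqref{eq:cond} are factors of $m_\ell$, so \eqref{eq:cond} still holds after the move, by Lemma \ref{lem:lis}. By Theorem \ref{thm:words}, the new words $u_i$ and $v_i$ come from some $T'\in\sr^n(\lm)$. Their lengths have not changed, so $T'\in\mathcal T$.
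\end{proof}

Consequently, the coefficient of $\bt^\gamma\bw^\theta$ in $G_\lm(\bx_n;\bt;\bw)$ is
\[
\chi=\sum_{y\in W}\bx_n^{\wt(y)}.
\]

\subsection{Proof of Theorem \ref{thm:sym}}

For $1\le k<n$, the move $k^a(k+1)^b\mapsto k^b(k+1)^a$ is an involution on $W$ that exchanges $\wt(y)_k$ and $\wt(y)_{k+1}$. Hence $\chi$ is symmetric in $\bx_n$. Since $n$, $\gamma$ and $\theta$ are arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:schur}}

We use the cancellation familiar from short proofs of the Littlewood--Richardson rule \cite{Gas,RS,Ste}. For $\eta\in\mathbb Z_{\ge0}^n$, let $A_\eta=\sum_{\pi\in S_n}\mathrm{sgn}(\pi)\,\pi(\bx_n^\eta)$, and put $\delta=(n-1,\ldots,1,0)$. The bialternant formula \cite[Theorem 7.15.1]{EC2} states that $s_\nu(\bx_n)=A_{\nu+\delta}/A_\delta$ for every partition $\nu$ with at most $n$ parts. Since $\chi$ is symmetric,
\begin{equation}\label{eq:alt}
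A_\delta\,\chi=\sum_{\pi\in S_n}\mathrm{sgn}(\pi)\,\pi(\bx_n^\delta\,\chi)=\sum_{y\in W}A_{\wt(y)+\delta}.
\end{equation}

Suppose that $y\in W$ is not a reverse lattice word. Let $z$ be its shortest suffix having more letters $k+1$ than letters $k$ for some $k$. By minimality, $z$ begins with $k+1$, so $z$ determines $k$, and $k<n$. The rest of $z$ is a reverse lattice word with equally many letters $k$ and $k+1$, which are therefore all paired with each other. So the first letter of $z$ is the last unpaired bracket of $y$, and the unpaired brackets spell $k^a(k+1)^{b+1}$ with $a,b\ge0$. Let $y^*\in W$ be the result of the $k$-move
\[
k^a(k+1)^{b+1}\longmapsto k^b(k+1)^{a+1}.
\]
This move leaves $z$ unchanged, so $y\mapsto y^*$ is an involution on the words of $W$ that are not reverse lattice words.

If there are $r$ pairs, then the $k$-th and $(k+1)$-th entries of $\wt(y)+\delta$ are $r+a+n-k$ and $r+b+n-k$. The move exchanges them, so $A_{\wt(y^*)+\delta}=-A_{\wt(y)+\delta}$. Thus the total contribution of these words to \eqref{eq:alt} equals its own negative, and is zero.

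The weight of a reverse lattice word is a partition. Dividing \eqref{eq:alt} by $A_\delta$, we get
\[
\chi=\sum_{\substack{y\in W\\ y\text{ reverse lattice}}}s_{\wt(y)}(\bx_n)=\sum_\nu H_{\lm,n}^{\nu,\gamma,\theta}\,s_\nu(\bx_n),
\]
where the last equality is Proposition \ref{prop:closed}. \qed

\section{The omega involution image}\label{sec:omega}

Let $\omega$ be the involution $s_\nu\mapsto s_{\nu'}$, applied to the coefficient of each $\bt^\gamma\bw^\theta$. In \cite[Theorem 1.5]{GKL}, the image of $G_\lm$ is computed with Fomin--Greene operators when all $t_i=\alpha$ and all $w_i=\beta$. The usual standardization argument gives it for general parameters.

A \emph{marked multiset-valued tableau} \cite{GKL} is a filling $U$ of $\lm$ by nonempty finite multisets of positive integers that increase strictly along rows and weakly down columns. One copy of the least entry of a box may be marked, provided that it equals the greatest entry of the box above. Let $\mathrm{umcont}(U)_k$ count the unmarked entries $k$, let $\mathrm{mark}(U)_i$ count the marked entries in row $i$, and let $\ex(U)_i$ be the number of entries in row $i$ minus the number of boxes in that row.

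\begin{theorem}
Summing over the marked multiset-valued tableaux $U$ of shape $\lm$,
\[
\omega\,G_\lm(\bx;\bt;\bw)=\sum_U\bx^{\mathrm{umcont}(U)}\,\bw^{\ex(U)}\prod_{i\ge1}t_i^{\mathrm{mark}(U)_{i+1}}.
\]
\end{theorem}

\begin{proof}
Call $S\in\sr(\lm)$ \emph{standard} if $\ircont(S)=(1^N)$ for some $N$. Let $\col(a)$ be the column of $S$ containing $a$, and put $D(S)=\{a\in[N-1]\colon\col(a+1)\le\col(a)\}$. For $D\subseteq[N-1]$, let $F_D=\sum x_{k_1}\cdots x_{k_N}$, summed over $k_1\le\cdots\le k_N$ with $k_a<k_{a+1}$ for $a\in D$.

Given $T\in\sr(\lm)$, order lexicographically the pairs $(k,j)$ such that $k$ occurs in column $j$, and replace each entry by the rank of its pair. This gives a standard $S$ with the same $\ceq$ and $\ex$. The fillings $T$ that give $S$ are obtained by substituting $k_a$ for $a$, where $(k_a)$ runs over the sequences in $F_{D(S)}$. Hence
\[
G_\lm(\bx;\bt;\bw)=\sum_{S\text{ standard}}\bt^{\ceq(S)}\bw^{\ex(S)}F_{D(S)}.
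\]
The $F_D$ are linearly independent, and $s_\nu=\sum_QF_{\mathrm{Des}(Q)}$, summed over the standard Young tableaux $Q$ of shape $\nu$ \cite[Section 7.19]{EC2}. Transposing $Q$ complements its descent set $\mathrm{Des}(Q)$, so the linear map $F_D\mapsto F_{[N-1]\setminus D}$ agrees with $\omega$ on symmetric functions of degree $N$. By Theorem \ref{thm:sym}, the terms of $\omega\,G_\lm$ are therefore indexed by a standard $S$ together with a sequence $k_1\le\cdots\le k_N$ in which $a<b$ and $k_a=k_b$ imply $\col(a)\ge\col(b)$.

Mark the ignored pivots of $S$ and substitute $k_a$ for $a$, keeping multiplicities. The condition on $(k_a)$ makes the rows strictly increasing, so we get a marked multiset-valued tableau $U$ of the required weight. To invert this, number the unmarked entries of $U$ in increasing order of value, taking equal values by columns from right to left and within a column from top to bottom. Then, working downwards, give each marked entry the greatest number in the box above it. These numbers form $S$, and the values of the unmarked entries form $(k_a)$.
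\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Involutions and the crystal structure}

Carried back to $\mathcal T$, the involution in the proof of Theorem \ref{thm:sym} preserves $\ceq$ and $\ex$ and exchanges two adjacent entries of $\ircont$. It does not depend on $n$, so it also proves \cite[Theorem 2.1]{GKL}.

The crystal operators on words are the $k$-moves that change one letter. So Proposition \ref{prop:closed} says that $W$ is a union of connected components of the $\mathfrak{gl}_n$-crystal of words. Each such component contains exactly one reverse lattice word and is isomorphic to $\mathcal B(\nu)$, where $\nu$ is the weight of that word \cite{BS}. This makes $\sr^n(\lm)$ a normal crystal with the decomposition given in \cite[Section 3.5]{GKL}. Our operators agree with the ones defined there by descent resolution, since the latter are shown in that section to commute with $\rd$ and to preserve $\ceq$ and $\ex$.

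\subsection{Newton polytopes}

As an application of Theorem \ref{thm:schur}, it is shown in \cite[Theorem 1.4]{GKL} that $G_\lambda(\bx_n;\mathbf 1;\mathbf 1)$ has saturated Newton polytope. We have not tried to shorten that deduction.

\end{document}
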